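\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{A short proof that one cannot hear the winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary construction of a continuous map $f$ of the circle to
itself with winding number $1$ and $|\widehat f(n)|=|\widehat f(-n)|$ for every
$n$. The pair $f,\overline f$ proves the theorem of Bourgain and Kozma that the
moduli of the Fourier coefficients do not determine the winding number. A
quantitative form of the same argument makes $f$ H\"older continuous.
\end{abstract}
\maketitle

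\section{Introduction}

Let $f$ be a continuous map of the unit circle $\T$ to itself, and write
$\wind f$ for the number of times it goes around the origin. When $f$ is smooth,
Parseval's identity turns the usual integral for this number into a series,
\begin{equation}\label{eq:wind}
\wind f=\frac1{2\pi i}\int_0^{2\pi}f'\,\overline f=\sum_{n}n|\widehat f(n)|^2 .
\end{equation}
Only the moduli of the coefficients appear on the right. Brezis, who found this
formula, asked whether they still determine the winding number when $f$ is merely
continuous, that is, whether the winding number can be ``heard''. The history of
the question is told in \cite{B06,K10}.

Much of the work on it concerns ways of summing \eqref{eq:wind}. Korevaar
\cite{K99} showed that symmetric partial sums and Abel means can both fail for
continuous $f$. Kahane \cite{K05} showed that Riemann's method succeeds for
H\"older exponents above $\frac13$, and Brezis \cite{B06} extended this to the
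Sobolev space $W^{1/3,3}$. Recently Cieszy\'nski \cite{C26}, for exponents below
$\frac13$, and Frank and Ivanisvili \cite{FI26}, for the exponent $\frac13$,
proved that no summation process works on the whole H\"older class.

These negative results concern linear procedures, and do not produce two maps
with the same moduli and different winding numbers. Such a pair was constructed
by Bourgain and Kozma \cite{BK07}, who thereby answered the question of Brezis.
Their argument is long and delicate, and we know of no other. Here we give a
short proof of their theorem, in the following slightly stronger form.

\begin{thm*}
There is a continuous $f:\T\to\T$ with $\wind f=1$ and
$|\widehat f(n)|=|\widehat f(-n)|$ for all $n$. Consequently $f$ and
$g=\overline f$ are continuous maps $\T\to\T$ with
$|\widehat f(n)|=|\widehat g(n)|$ for all $n$ and with different winding numbers.
\end{thm*}

The proof occupies section \ref{sec:proof}. Its only outside ingredient is the
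Weierstrass approximation theorem.

The construction is simple enough that its regularity can be tracked. Bourgain
and Kozma record the conjecture that the winding number can be heard in every
space $W^{1/p,p}$. The question, together with its H\"older analogue, is Open
Problem 5.5 of \cite{B23}, and it is left open in \cite{C26,FI26}. In section
\ref{sec:holder}, which is not needed for the theorem, we show that the
conjecture fails for large $p$.

\begin{prop*}
The map $f$ in the theorem can be chosen H\"older continuous of every order
$\alpha<\frac1{72}$, and hence in $W^{1/p,p}$ for every $p>72$.
\end{prop*}

We have not optimized the exponent, and we do not settle the remaining range up
to $\frac13$. Nor do we address the question, raised in \cite{BK07}, of whether
one can have $\widehat f(n)=\pm\widehat g(n)$.

\subsection{About the proof}

We keep the outline of \cite{BK07}: the map is a uniform limit of trigonometric
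polynomials whose values are pushed towards $\T$ by adding high frequencies. Two
local devices also come from that paper. One is a rapid modulation of the phase
(lemma 2 there). The other is to freeze the direction of $f$ on short arcs and
give each arc its own part of the spectrum (lemma 7 there).

The main difficulty in \cite{BK07} is that $f$ and $g$ need correcting in
different places, while every change to one must be matched in the Fourier moduli
of the other. This is what calls for Walsh-like systems, random signs and
exceptional sets. Taking $g=\overline f$ removes the difficulty. There is now
only one function to correct, and the constraint on it,
$|\widehat f(n)|=|\widehat f(-n)|$, is automatic for a complex multiple of a real
function. (Conjugation is a classical way to preserve both $|f|$ and
$|\widehat f|$, usually applied to even functions, which cannot wind.)

Here is one correction. Let $d=1-|f|^2$ be the defect, and let $S$ be a rapidly
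oscillating real function whose square has local average $d/2$. We multiply $f$
by
\begin{equation}\label{eq:m}
m=1+iS-\tfrac12\big(S^2-\tfrac12d\big).
\end{equation}
The term $iS$ increases the modulus wherever $S\neq0$. The last term evens out
the gain, so that $|m|^2\ge1+d/2$ at every point. Both terms are sums of real
high frequency waves, each living on an arc where $f$ is almost constant, so an
arbitrarily small change to $fm$ restores the constraint. The pairing of a wave
with its second harmonic, and the iteration with steps of size $\sqrt d$, are
borrowed from the isometric embedding construction of Nash \cite{N54} and Kuiper
\cite{K55}.

\subsection{Notations}

Functions on $\T$ are written as $2\pi$-periodic functions of $t$, and
$\widehat f(n)=\frac1{2\pi}\int_0^{2\pi}f(t)e^{-int}\,dt$. A \textbf{polynomial}
is always a trigonometric polynomial. Its spectrum is the set of $n$ with
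$\widehat f(n)\neq0$, and $\deg f$ is the largest $|n|$ in the spectrum. The
supremum norm is denoted by $\|\cdot\|$, and inequalities between functions are
meant pointwise.

The winding number is defined for all continuous functions without zeros, and is
invariant under homotopy. So $\wind F=\wind f$ whenever $\re(F/f)>0$, and in
particular whenever $|F-f|<|f|$.

\begin{defn*}
A function $f$ is \textbf{balanced} if $|\widehat f(n)|=|\widehat f(-n)|$ for
all $n$.
\end{defn*}

A complex multiple of a real function is balanced, and so is a uniform limit of
balanced functions. A sum of balanced polynomials with pairwise disjoint spectra
is balanced, because at most one summand contributes to each pair of frequencies
$\pm n$.

\section{Proof}\label{sec:proof}

\subsection{The local correction scheme}

Let $\lambda_1<\dots<\lambda_N$ be positive integers such that the numbers
\begin{equation}\label{eq:freq}
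\lambda_j,\qquad2\lambda_j,\qquad\lambda_k-\lambda_j,\qquad\lambda_k+\lambda_j
\qquad(j<k)
\end{equation}
are all distinct. For the theorem we take $\lambda_j=4^j$. The numbers
\eqref{eq:freq} are then $4^j$ times one of $1,2,4^{l}\pm1$ ($l\geq1$), and these
factors are distinct and not divisible by $4$. Given a positive integer $M$ and
real functions $p=(p_1,\dots,p_N)$, put $\theta_j=M\lambda_jt$ and
\[
B_j(p)=ip_j\cos\theta_j-\tfrac14p_j^2\cos2\theta_j
-\sum_{k>j}p_jp_k\cos\theta_j\cos\theta_k .
\]

\begin{lem}\label{lem:balanced}
Let $f$ be a balanced polynomial, let $p_1,\dots,p_N$ be real polynomials and let
$z_1,\dots,z_N\in\mathbb C$. If $M>2\deg f$ and $M>4\deg p_j$ for all $j$, then
\[
F=f+\sum_jz_jB_j(p)
\]
is a balanced polynomial.
\end{lem}

\begin{proof}
We have
$2\cos\theta_j\cos\theta_k=\cos(\theta_k-\theta_j)+\cos(\theta_k+\theta_j)$. So
$F-f$ is a sum of terms $z\,q(t)\cos M\lambda t$, one for each $\lambda$ in
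\eqref{eq:freq}, where $z\in\mathbb C$ and $q$ is a real polynomial of degree
less than $M/2$. Such a term is balanced, and its spectrum lies at distance less
than $M/2$ from $\{\pm M\lambda\}$. These spectra are disjoint from each other
and from that of $f$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $f$ be a balanced polynomial, let $d$ be continuous with $0\le d\le1$, and
let $\epsilon>0$. Then there are a real function $S$ with $S^2\le2d$ and a
balanced polynomial $F$ such that $\|F-fm\|<\epsilon$, where $m$ is given by
\eqref{eq:m}.
\end{lem}

\begin{proof}
Take $N$ equally spaced points $t_j$ on the circle, put $z_j=f(t_j)$, and let
$\chi_j$ be the piecewise linear function equal to $1$ at $t_j$ and to $0$ at the
other $t_k$. Then
\begin{equation}\label{eq:partition}
\chi_j\geq0,\qquad\sum_j\chi_j=1,\qquad
\text{at most two $\chi_j$ are non-zero at any point.}
\end{equation}
Put $\eta=\epsilon/8$ and fix $N$ so large that
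\begin{equation}\label{eq:freeze}
|f-z_j|\le\eta\quad\text{wherever }\chi_j\neq0 .
\end{equation}
With $M$ still free, define
\[
a_j=\sqrt{d\chi_j},\qquad S=\sum_ja_j\cos\theta_j .
\]
By \eqref{eq:partition} we have $\sum a_j^2=d$ and, by Cauchy--Schwarz,
$\sum a_j\le\sqrt{2d}$. Hence $S^2\le2d$. Expanding the square gives
\[
S^2-\tfrac12d=\tfrac12\sum_ja_j^2\cos2\theta_j
+2\sum_{j<k}a_ja_k\cos\theta_j\cos\theta_k ,
\]
which says that $m=1+\sum_jB_j(a)$.

For real polynomials $p_j$, and $F$ as in lemma \ref{lem:balanced}, we therefore
have
\[
F-fm=\sum_j(z_j-f)B_j(a)+\sum_jz_j\big(B_j(p)-B_j(a)\big).
\]
Now $|B_j(a)|\le a_j(1+\sum_ka_k)$. So $B_j(a)$ vanishes where $\chi_j$ does, and
$\sum_j|B_j(a)|\le\sqrt{2d}\,(1+\sqrt2)\le4\sqrt d$. With \eqref{eq:freeze} this
gives
\begin{equation}\label{eq:error}
|F-fm|\le4\eta\sqrt d+\sum_j|z_j|\Big(|p_j-a_j|+\sum_k|p_jp_k-a_ja_k|\Big).
\end{equation}
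The right hand side does not involve $M$, and its first term is at most
$\epsilon/2$. By the Weierstrass theorem we can choose the $p_j$ so close to the
$a_j$ that the second term is less than $\epsilon/2$. Finally, choose $M$ as in
lemma \ref{lem:balanced}, so that $F$ is balanced.
\end{proof}

\subsection{The global correction scheme}

We first record what multiplication by $m$ does. Let $0\le d\le1$ and
$S^2\le2d$, and put $X=S^2-\frac12d$. Then $|X|\le\frac32d$ and
$m=1-\frac12X+iS$, so
\[
|m|^2=1-X+\tfrac14X^2+S^2=1+\tfrac12d+\tfrac14X^2 .
\]
It follows that
\begin{equation}\label{eq:mbounds}
\re m\ge\tfrac14,\qquad|m-1|\le3\sqrt d,\qquad
1+\tfrac12d\le|m|^2\le1+\tfrac12d+d^2 .
\end{equation}

\begin{lem}\label{lem:step}
Let $\delta<1$ and let $f$ be a balanced polynomial with $0<1-|f|^2<\delta$. Then
there is a balanced polynomial $F$ with $\wind F=\wind f$ such that
\begin{equation}\label{eq:step}
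0<1-|F|^2<\frac{1+\delta}2\,\delta,\qquad|F-f|<3\sqrt\delta .
\end{equation}
\end{lem}

\begin{proof}
Apply lemma \ref{lem:approx} with $d=1-|f|^2$ and a small $\epsilon$. By
\eqref{eq:mbounds} we have $1+\frac12d\le|m|^2\le1+d+d^2$. Multiplying by
$|f|^2=1-d$, and using also the bound on $|m-1|$, we get
\[
d^3\le1-|fm|^2\le\frac{1+d}2\,d,\qquad|fm-f|\le3\sqrt d .
\]
The values of $d$ lie in a compact subset of $(0,\delta)$. So $fm$ satisfies
\eqref{eq:step} with a margin that depends only on $f$ and $\delta$, and not on
$S$. Hence $F$ satisfies \eqref{eq:step} if $\epsilon$ is small enough. If also
$\epsilon<\frac14\min|f|$, then $\re(F/f)>\re m-\frac14\ge0$, so the winding
numbers agree.
\end{proof}

\begin{proof}[Proof of the theorem]
Start from
\[
f_0(t)=\tfrac12(\cos t-i\sin3t).
\]
The two summands are balanced and have disjoint spectra, so $f_0$ is balanced.
The functions $2f_0$ and $e^{it}$ have the same real part, and where it vanishes
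they are equal, since there $-\sin3t=\sin t$. Hence the linear homotopy between
them avoids $0$, so $f_0$ has no zeros and $\wind f_0=1$. As $|f_0|^2\le\frac12$,
we have $0<1-|f_0|^2<\delta_0$ for some $\delta_0<1$.

Put $\rho=\frac12(1+\delta_0)<1$ and $\delta_k=\rho^k\delta_0$. Repeated use of
lemma \ref{lem:step} gives balanced polynomials $f_k$ with
\[
\wind f_k=1,\qquad0<1-|f_k|^2<\delta_k,\qquad|f_{k+1}-f_k|<3\sqrt{\delta_k}.
\]
Since $\sum\sqrt{\delta_k}<\infty$, the $f_k$ converge uniformly. The limit $f$
is continuous and balanced, and $|f|=1$. For large $k$ we have $|f_k-f|<|f|$, so
$\wind f=1$. Finally, $g=\overline f$ has $\wind g=-1$ and
$|\widehat g(n)|=|\widehat f(-n)|=|\widehat f(n)|$ for all $n$.
\end{proof}

\section{H\"older continuity}\label{sec:holder}

For the proposition we must bound the degrees and make the defect decay faster,
as is customary in quantitative convex integration (see e.g.\ \cite{CDS}). In
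this section $C$ and $c$ are positive absolute constants, and the constants in
$O(\cdot)$ are absolute too. We use two classical facts \cite{Z02}. Bernstein's
inequality states that $\|h'\|\le\|h\|\deg h$ for every polynomial $h$. Jackson's
theorem implies that a real periodic function with
$|a(t)-a(s)|\le A|t-s|^{1/2}$ is, for every integer $L\geq1$, uniformly within
$CAL^{-1/2}$ of a real polynomial of degree at most $L$.

\begin{lem}\label{lem:quant}
Let $0<\delta<c$ and let $f$ be a non-constant balanced polynomial with
$1-\delta\le|f|^2\le1$. Then there is a balanced polynomial $G$ with
$\wind G=\wind f$ such that
\[
1-\delta^{4/3}\le|G|^2\le1,\qquad\|G-f\|\le C\sqrt\delta,\qquad
\deg G\le\delta^{-9}\deg f .
\]
\end{lem}

\begin{proof}
Put $D=\deg f$, $N=\lceil1/\delta\rceil$ and $d=2(1-|f|^2)\le2\delta$. We repeat
the proof of lemma \ref{lem:approx} with other choices of $z_j$, $\chi_j$, $p_j$
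and $\lambda_j$. This is legitimate because $S^2\le2d$ and \eqref{eq:error} were
derived from \eqref{eq:partition} and \eqref{eq:freeze} alone.

Let $z_j=e^{2\pi ij/N}$. Let $\phi_j$ be the function on $\T$, piecewise linear
in the angle, equal to $1$ at $z_j$ and to $0$ at the other $z_k$. Put
$\chi_j=\phi_j(f/|f|)$. Then \eqref{eq:partition} holds, and \eqref{eq:freeze}
holds with $\eta=C\delta$. By Bernstein's inequality, $d$ and $\chi_j$ have
Lipschitz constants at most $CD$ and $CND$. Since $d\le2\delta$, the product
$a_j^2=d\chi_j$ has Lipschitz constant at most $CD$, and so
$|a_j(t)-a_j(s)|\le C\sqrt{D|t-s|}$.

Jackson's theorem gives real polynomials $p_j$ of degree at most $L=DN^5$ with
$\|p_j-a_j\|\le CN^{-5/2}$. Thus $\sum_j|p_j-a_j|\le C\delta^{3/2}$. Moreover
\[
\sum_{j,k}|p_jp_k-a_ja_k|\le\sum_j|p_j-a_j|\cdot\sum_k(|p_k|+a_k)
\le C\delta^{3/2},
\]
so \eqref{eq:error} yields $\|F-fm\|\le C\delta^{3/2}$.

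For the frequencies we use a standard Sidon set, $\lambda_j=3N^3+2Nj^2+j$. A sum
$\lambda_j+\lambda_k$ with $j\le k$ determines $j+k$ (reduce modulo $2N$), then
$j^2+k^2$, and hence $j$ and $k$. So the sums are distinct, and therefore so are
the positive differences. The differences lie in $(0,3N^3)$, the $\lambda_j$ in
$(3N^3,6N^3]$, and the sums in $(6N^3,12N^3]$. Hence the numbers \eqref{eq:freq}
are distinct. With $M=5L$, lemma \ref{lem:balanced} shows that $F$ is balanced,
and for $c$ small
\[
\deg F\le12N^3M+2L\le62DN^8\le\delta^{-9}D .
\]

Finally, $|f|^2=1-\frac12d$, so \eqref{eq:mbounds} gives
$|fm|^2=1+O(\delta^2)$ and $\|fm-f\|\le C\sqrt\delta$. Hence
$|F|^2=1+O(\delta^{3/2})$, and $G=F/\|F\|$ satisfies the required inequalities if
$c$ is small. For $c$ small we also have $|G-f|<|f|$, so $\wind G=\wind f$.
\end{proof}

\begin{proof}[Proof of the proposition]
The proof of the theorem provides a balanced polynomial, which we now call $f_0$,
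with $\wind f_0=1$ and $1-\delta_0\le|f_0|^2\le1$ for some $\delta_0<c$. Apply
lemma \ref{lem:quant} repeatedly, with $\delta_{k+1}=\delta_k^{4/3}$. As before,
the resulting polynomials $f_k$ converge uniformly to a balanced map
$f:\T\to\T$ with $\wind f=1$.

Let $K=\deg f_0$. Since $\delta_k^{-9}\delta_k^{-27}=\delta_{k+1}^{-27}$,
induction gives $\deg f_k\le K\delta_k^{-27}$. So $h_k=f_{k+1}-f_k$ has degree at
most $K\delta_k^{-36}$ and norm at most $C\sqrt{\delta_k}$. By Bernstein's
inequality, for $0<\alpha<1$,
\[
|h_k(t)-h_k(s)|\le C\sqrt{\delta_k}\,\min\{1,K\delta_k^{-36}|t-s|\}
\le CK^\alpha\delta_k^{1/2-36\alpha}|t-s|^\alpha .
\]
For $\alpha<\frac1{72}$ these bounds are summable in $k$, so $f$ is H\"older
continuous of order $\alpha$. If $p>72$, choose such an $\alpha$ with
$\alpha p>1$. Then $\iint|f(t)-f(s)|^p|t-s|^{-2}\,dt\,ds$, taken over
$\T\times\T$, is finite, which means that $f\in W^{1/p,p}$.
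\end{proof}

\end{document}
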